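\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\HH{{\mathbb H}}
\newcommand\E{\mathcal{E}}
\newcommand\F{\mathcal{F}}
\newcommand\U{\mathcal{U}}
\newcommand\A{\mathcal{A}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fr{\mathfrak{r}}
\newcommand\fs{\mathfrak{s}}
\newcommand\ft{\mathfrak{t}}
\newcommand\fu{\mathfrak{u}}
\newcommand\fw{\mathfrak{w}}
\newcommand\fz{\mathfrak{z}}
\newcommand\fsl{\mathfrak{sl}}
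\newcommand\fso{\mathfrak{so}}
\newcommand\fsp{\mathfrak{sp}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\p{\partial}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[Variationality of distinguished curves]{On variationality of distinguished curves\\ in parabolic geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which families of distinguished curves in generalized flag manifolds are given by invariant Euler--Lagrange equations. The semisimple group, the parabolic subgroup, the type of the curves and the order of the Lagrangian are arbitrary. The only such families are the chains of CR, Lagrangian contact, quaternionic contact and split-quaternionic contact geometries, and the conformal geodesics in dimension three. For invariant variational principles, this answers a question of Kruglikov.

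Conversely, one formula gives a variational principle for all these families on every torsion-free curved geometry. We also show, without assuming invariance, that the third order geodesic equations of irreducible geometries of tube type have no variational multiplier in dimensions above three.
\end{abstract}

\maketitle

\section{Introduction}

The inverse problem of the calculus of variations asks whether a given family of curves on a manifold $M$ consists of the extremals of an action
\[
\int L(x,u,u_1,\dots,u_r)\,dx .
\]
Here the curves are unparametrized and written locally as graphs $u=u(x)$, and $u_j$ is the $j$-th derivative of $u=(u^i)$. When the family is attached to a geometric structure, one wants the Euler--Lagrange expression to be attached to it as well, as it is for Riemannian geodesics.

A large supply of such families comes from parabolic geometries, the Cartan geometries modelled on flag manifolds $G/P$ of semisimple Lie groups \cite{CS}. Their distinguished curves were studied in general by \v{C}ap--Slov\'ak--\v{Z}\'adn\'{\i}k \cite{CSZ}. They include projective geodesics, conformal geodesics and Chern--Moser chains.

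Variationality has been examined one geometry at a time. Cheng--Marugame--Matveev--Montgomery \cite{CMMM} showed that CR chains are geodesics of a Kropina metric, and Ma--Flood--Matveev--\v{Z}\'adn\'{\i}k \cite{MFMZ} did the same for integrable Lagrangian contact structures. Marugame \cite{Mar} and Kruglikov--Matveev--Steneker \cite{KMS} proved that conformal geodesics in dimension three are the extremals of the total torsion $\int\tau\,ds$. Kruglikov--Schneider--Steneker \cite{KSS} studied this functional with the invariant calculus of Kogan--Olver \cite{KO}, and observed that all its extremals are singular for the conformal group. Kruglikov \cite{K} showed that in higher dimensions conformal geodesics are not given by third order Euler--Lagrange equations. He then asked which distinguished curves of parabolic geometries are variational.

We answer this question for invariant Euler--Lagrange equations of arbitrary order. The only solutions are the chains of the following geometries, where $m=p+q\ge1$. In the last row, chains mean non-null conformal geodesics.
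\begin{equation}\label{list}
\begin{array}{||l l c||}
\hline
\text{Geometry} & \fg & \dim M\\ \hline\hline
\text{CR} & \mathfrak{su}(p+1,q+1) & 2m+1\\
\text{Lagrangian contact} & \fsl(m+2,\R) & 2m+1\\ \hline
\text{quaternionic contact} & \fsp(p+1,q+1) & 4m+3\\
\text{split-quaternionic contact} & \fsp(2m+4,\R) & 4m+3\\
\text{conformal} & \fso(4,1)\simeq\fsp(1,1),\ \ \fso(3,2)\simeq\fsp(4,\R) & 3\\ \hline
\end{array}
\end{equation}
To our knowledge, the variational principle in the third and fourth rows is new. It explains the special role of dimension three in conformal geometry, which is the case $m=0$ of these two rows.

The main difficulty is to prove that the list is complete. Distinguished curves can depend on moduli, their symmetry algebras need not be reductive, and the order of the Lagrangian is not bounded. Differential invariants are of little help, since the jets of these curves often lie in singular strata. We use the Noether momentum instead. Its variation is the integral of a force conormal to the curve, and covectors of $G/P$ are nilpotent elements of $\fg$. From this we deduce that the momentum is semisimple, which reduces the problem to an inspection of root systems.

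\subsection*{Structure of the Article}

In Section \ref{S2} we prove the classification, Theorem \ref{T1}. In Section \ref{S3} we construct Lagrangians for all torsion-free geometries from \eqref{list} (Theorem \ref{T2}) and compute the flat quaternionic example. There we also extend the unparametrized case of the result of \cite{K}, which does not assume invariance, to all irreducible geometries of tube type (Theorem \ref{T3}). The outlook lists what remains outside the scope of these results.

\section{Invariant Variational Problems with Homogeneous Extremals}\label{S2}

\subsection{Distinguished curves and their jets}

Let $\fg=\fg_-\oplus\fg_0\oplus\fp_+$ be a graded real semisimple Lie algebra with Killing form $\la\cdot,\cdot\ra$. We assume that the parabolic subalgebra $\fp=\fg_0\oplus\fp_+$ contains no nonzero ideal, and that $M=G/P$ has dimension $n\ge2$. Let $o$ be the base point, $\fp_x$ the isotropy algebra of $x\in M$, and $\fp_x^+$ its nilradical. Then $T^*_xM=\fp_x^\perp=\fp_x^+$. For $Z\in\fg$, the subscript $Z$ on a Lie algebra denotes the centralizer.

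The \emph{distinguished curves of type} $X\in\fg_-$ are the curves $g\exp(tX)\,o$, $g\in G$. In a curved geometry $(\mathcal G\to M,\omega)$ they are the projections of the flow lines of $\omega^{-1}(X)$ \cite{CSZ}. More generally, we call a curve in $G/P$ \emph{unipotent} if it is an orbit of $\exp(tX)$ for some nilpotent $X\in\fg$. A \emph{family} is any $G$-invariant set of unipotent curves, so it may contain continuously many types.

A form $\Delta=\sum\Delta_i\,(du^i-u^i_1dx)\wedge dx$ on an open set $\U\subset J^\infty(M,1)$ is an \emph{Euler--Lagrange form} if locally $\Delta_i=\delta L/\delta u^i$ for a smooth $L$ of finite order. To a curve $\gamma$ with normal bundle $N$ it assigns a section of $N^*\otimes T^*\gamma$. We call $\Delta$ \emph{invariant} if this assignment is $\fg$-equivariant. The Lagrangian itself need not be invariant. \emph{Jacobi fields} along an extremal are the solutions of the linearization of $\Delta=0$.

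\begin{definition}\label{D1}
A family is \emph{invariantly variational} on $\U$ if the jets of its curves that lie in $\U$ form a nonempty finite-dimensional submanifold $\E$, and there is an invariant Euler--Lagrange form $\Delta$ on $\U$ such that
\begin{enumerate}
\item[(i)] $\Delta$ vanishes on $\E$;
\item[(ii)] all Jacobi fields along arcs with jets in $\E$ are tangent to the family.
\end{enumerate}
\end{definition}

Both conditions hold if the $\Delta_i$ and their total derivatives generate the ideal of $\E$. Thus the definition covers invertible matrix multipliers, invertible differential operators of any order as multipliers, and systems of mixed order. A variational principle that is natural for a class of parabolic geometries is invariant on the flat model. So it is enough to find obstructions there.

\subsection{The symplectic form and the momentum}

Throughout the rest of Section \ref{S2} we fix an invariantly variational family. Near a point of $\E$, its arcs are parametrized by a ball $\F$ on which $\fg$ acts.

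For an arc $\gamma(t)=\exp(tX)\,o$ in $\F$, let $V=T_\gamma\F$ and let $\nu:\fg\to V$ be the infinitesimal action. The \emph{symmetry algebra} $\fs=\ker\nu$ consists of the fields tangent to $\gamma$. Those vanishing on $\gamma$ form an ideal $\fk\subset\fs$. The algebra $\fs$ acts on $V$, and $Y\cdot\nu(Z)=\nu([Y,Z])$. The ideal $\fk$ acts pointwise on $N$ and on
\[
N_x^*=\fp_x^+\cap X^\perp\subset\fs^\perp\qquad(x\in\gamma),
\]
in the latter case by the adjoint action.

The linearization $\ell:\Gamma(N)\to\Gamma(N^*\otimes T^*\gamma)$ of $\Delta$ is formally self-adjoint and $\fs$-equivariant. By Definition \ref{D1}, $\ker\ell=V$. If we trivialize the bundles by $\exp(tX)$, then $\ell=\ell(\p_t)$ has constant coefficients. Since $V$ is finite-dimensional,
\begin{equation}\label{det}
\det\ell(z)\not\equiv0 .
\end{equation}

Green's formula $(\ell v,v')-(v,\ell v')=\frac{d}{dt}\Omega(v,v')$ defines a skew form $\Omega$ on $V$, and hence a $\fg$-invariant 2-form on $\F$. This form is closed. Indeed, if $d_V(L\,dx)=\Delta+d_H\eta$ in the variational bicomplex \cite{A}, then up to sign $\Omega$ is the restriction of $d_V\eta$.

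Let $\chi(t)$ be a smooth function equal to $0$ near the left end of the arc and to $1$ near the right end. For $v,v'\in V$ the section $\ell(\chi v)$ has compact support, and
\begin{equation}\label{green}
\Omega(v,v')=\int\bigl(\ell(\chi v),v'\bigr)\,dt .
\end{equation}
This way of writing $\Omega$ is familiar from the theory of the Peierls bracket \cite{Pe}.

\begin{lemma}\label{L1}
The form $\Omega$ is nondegenerate.
\end{lemma}

\begin{proof}
A compactly supported section that is orthogonal to $\ker\ell^*=V$ equals $\ell\psi$ for a compactly supported $\psi$. Indeed, by \eqref{det} and the Smith normal form this reduces to a scalar equation, where it follows by variation of constants. If $\Omega(v,\cdot)=0$, we thus get $\ell(\chi v)=\ell\psi$. The solution $\chi v-\psi$ is analytic and vanishes near the left end, so it is zero. Near the right end it equals $v$, whence $v=0$.
\end{proof}

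Since $\fg$ is semisimple, there is an equivariant momentum map $\mu:\F\to\fg$. It satisfies
\begin{equation}\label{mom}
\la d\mu(v),Z\ra=\Omega(v,\nu(Z)),\qquad d\mu(\nu(Z))=[Z,\mu],\qquad d\mu(V)=\fs^\perp .
\end{equation}

From now on we complexify all Lie algebras and modules, keeping the notation, and we let $G_\C$ be the complex adjoint group. For a subset $\A$ of the enveloping algebra of $\fk$, the superscript $\A$ on a $\fk$-module denotes the common kernel of the elements of $\A$.

\begin{lemma}\label{L2}
The space $d\mu(V^\A)$ is contained in the linear span of the spaces $(N_x^*)^\A\subset\fg$, $x\in\gamma$.
\end{lemma}

\begin{proof}
Let $v\in V^\A$ and $\varphi=\ell(\chi v)$. The action of $\fk$ commutes with $\ell$ and, being pointwise, with multiplication by $\chi$. Hence $\varphi(t)\in(N^*_{\gamma(t)})^\A$. By \eqref{green} and \eqref{mom}, $\la d\mu(v),Z\ra=\int\la\varphi(t),Z\ra\,dt$ for all $Z\in\fg$. Thus $d\mu(v)=\int\varphi(t)\,dt$.
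\end{proof}

\subsubsection{Circles in the conformal sphere}
The circles in $\mathbb S^n$ form one orbit, with $\fs=\fso(2,1)\oplus\fso(n-1)$. By \eqref{mom} we need $\fs=\fg_\mu$, so $\mu$ must be a nonzero central element of $\fs$. This forces $n=3$, whatever the order of the Lagrangian. The next three subsections reduce the general case to an argument of this kind.

\subsection{The symmetry algebra of a generic extremal}

Since $X$ is nilpotent, $\gamma$ is algebraic, and $\fs$ is the Lie algebra of a connected algebraic group $S\subset G_\C$. The orbit $S\cdot o$ in the complex flag variety is a smooth curve containing $\exp(\C X)\,o\simeq\C$. So it is an affine or a projective line, and $\fs/\fk$ is either solvable or isomorphic to $\fsl_2$. Adding an element of $\fk$ to $X$ changes neither $\gamma(t)$ nor $N^*$.

Let $\mu=\mu_s+e$ be the Jordan decomposition of $\mu=\mu(\gamma)$. Write the Levi subalgebra $\fl=\fg_{\mu_s}$ as $\fz\oplus\fl'$, where $\fz$ is the center and $\fl'=[\fl,\fl]\ni e$. The \emph{decomposition class} of $\mu$ is
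\[
\{\Ad_g(Z+e): g\in G_\C,\ Z\in\fz,\ \fg_Z=\fl\}.
\]
There are finitely many such classes, and they are smooth and locally closed \cite{Bro}. The tangent space at $\mu$ is $[\fg,\mu]\oplus\fz$, and the nilpotent part is a holomorphic function on the class. We call $\gamma$ \emph{generic} if a neighborhood of $\gamma$ in $\F$ is mapped into one class. Generic curves form an open dense subset of $\F$.

\begin{lemma}\label{L3}
For generic $\gamma$ we have $\fs=\fa\oplus\fl'_e$, where $\fa=\fs\cap\fz$. In particular, $e$ is a central element of $\fs$. Moreover, $e\cdot v=0$ whenever $v\in V$ and $d\mu(v)\in\fz$.
\end{lemma}

\begin{proof}
By \eqref{mom} and genericity, $[\fg,\mu]\subset\fs^\perp\subset[\fg,\mu]\oplus\fz$. Taking orthogonal complements gives $\fl'_e\subset\fs\subset\fz\oplus\fl'_e$. The same holds for all nearby $c\in\F$, so the nilpotent part $e(c)$ of $\mu(c)$ satisfies $\nu_c(e(c))=0$. Differentiating this along $v$ gives $e\cdot v=\pm\nu(de(v))$. If $d\mu(v)\in\fz$, then $de(v)=0$.
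\end{proof}

\subsection{Two lemmas on Borel subalgebras}

A \emph{root vector} of a reductive Lie algebra will mean a root vector with respect to some Cartan subalgebra.

\begin{lemma}\label{L4}
Let $R$ be a connected complex reductive group, $B$ a Borel subgroup, and let $Y\in\fr$ be zero or a root vector. Let $B_Y$ be the identity component of the stabilizer of $\C Y$ in $B$. Then
\begin{enumerate}
\item[(a)] $B$ has finitely many orbits on $\Ad_R(Y)$;
\item[(b)] there is $W\in\fb$ with $[W,Y]=Y$;
\item[(c)] $B_Y$ contains the center of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $Y\neq0$. Since $(\ad Y)^4=0$, the orbit of $Y$ is spherical \cite{Pa}, and so it has finitely many $B$-orbits \cite{Bri}. One of these meets $\C^*Y$ in an infinite set. Hence $B_Y$ acts nontrivially on $\C Y$, which gives (b).

For (c) we may assume that $R$ is simple and simply connected. Recall that the intersection of $B$ with any parabolic subgroup contains a maximal torus. This settles the case of a long root, where the stabilizer of $\C Y$ is parabolic. In types $G_2$ and $F_4$ the center is trivial.

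For a short root in type $B_r$ or $C_r$, the vector $Y$ lies in the top component $\fr_2$ of the grading defined by the coroot. Let $Q$ be the parabolic subgroup normalizing $\fr_2$. Choose a maximal torus $T\subset B\cap Q$ and the Levi factor of $Q$ containing it. For $\mathrm{Spin}_{2r+1}$, take the connected center of this Levi factor, which is the image of a short coroot. For $\mathrm{Sp}_{2r}$ the Levi factor is $\mathrm{GL}_2\times\mathrm{Sp}_{2r-4}$ and $\fr_2=S^2\C^2$; take $\C^*\times(T\cap\mathrm{Sp}_{2r-4})$. In both cases we get a connected subgroup of $T$ that acts on $\fr_2$ by scalars and contains the center of $R$.
\end{proof}

Let $\A\subset\fk$ be a subset commuting with $X$, and let $\fc$ be its centralizer in $\fg$. Choose a decomposition $\fc=\fr\ltimes\fu$ into a reductive subalgebra and the Lie algebra of the unipotent radical, and denote the projection $\fc\to\fr$ by $Z\mapsto\bar Z$. The Killing form of $\fg$ is nondegenerate on $\fr$, and $\la\fu,\fc\ra=0$. The subalgebra $\fn=\fc\cap\fp_+$ consists of nilpotent elements, so there is a Borel subalgebra $\fb\subset\fr$ with $\bar\fn\subset[\fb,\fb]$.

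\begin{lemma}\label{L5}
If $W\in\fb$ and $[W,\bar X]\in\C\bar X$, then $W$ is orthogonal to $d\mu(V^\A)$. In particular, $W$ commutes with $\bar\mu$.
\end{lemma}

\begin{proof}
Let $[W,\bar X]=c\bar X$. The elements of $(N^*_{\gamma(t)})^\A$ are $\Ad_{\exp tX}w$ with $w\in\fn\cap X^\perp$, and
\[
\la W,\Ad_{\exp tX}w\ra=\la\Ad_{\exp(-t\bar X)}W,\bar w\ra=\la W,\bar w\ra+ct\la X,w\ra=0 .
\]
Now apply Lemma \ref{L2}. For the last claim, $\mu\in\fc$ and $\nu(\fr)\subset V^\A$, so $W\perp[\fr,\bar\mu]$.
\end{proof}

\subsection{Semisimplicity of the momentum}

\begin{lemma}\label{L6}
The momentum of a generic curve is semisimple.
\end{lemma}

\begin{proof}
Suppose $e\ne0$, and include $e$ in an $\fsl_2$-triple $(e,h,f)$ in $\fl'$. By Lemma \ref{L3} and \eqref{mom},
\begin{equation}\label{hf}
[h,\fs]\subset\fs,\qquad d\mu(\nu(h))=2e,\qquad d\mu(\nu(f))=-h .
\end{equation}

\smallskip\noindent
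{\bf Case 1: $e\in\fk$.} Take $\A=\{e\}$, so that $\fc=\fg_e$. For $\fr$ take the centralizer of the triple, and let $R\subset G_\C$ be the corresponding connected group. Then $\fu$ is the part of $\fg_e$ of positive $h$-weight, $\bar\mu=\mu_s$, and
\[
\fs=\bar\fs\ltimes(\fs\cap\fu),\qquad\bar\fs=\fa\oplus(\fr\cap\fl').
\]
The algebra $\bar\fs$ has the same simple ideals as the Levi subalgebra $\fr_{\mu_s}=\fz\oplus(\fr\cap\fl')$ of $\fr$.

We may change $X$ modulo $\fk$ so that $\bar X$ is zero or a root vector of $\fr$. Indeed, if $\fs/\fk$ is solvable, then the nilpotent element $\bar X$ lies in $[\bar\fs,\bar\fs]\subset\fk$, and we subtract it. Otherwise a simple ideal of $\bar\fs$ maps isomorphically onto $\fs/\fk\simeq\fsl_2$, and we take $X$ in this ideal.

Let $W$ be as in Lemma \ref{L5}. Then $W\in\fr_{\mu_s}$. By \eqref{mom} and Lemma \ref{L3}, the space $d\mu(V^\A)$ contains $\fz\cap\fs^\perp=\fz\cap\fa^\perp$. The Killing form is nondegenerate on $\fz$, so the $\fz$-component of $W$ lies in $\fa$, and $W\in\fs$. This means $B_{\bar X}\subset S$. By Lemma \ref{L4}(c), $S$ contains the center of $R$.

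The element $\sigma=\exp(i\pi h)\in G_\C$ belongs to this center. To see this, let $L_1$ be the centralizer in $G_\C$ of a maximal torus of $R$. The element $e$ is distinguished in the Lie algebra of $L_1$, and therefore even there \cite[Ch.~8]{CM}. So $\sigma$ is central in $L_1$. The center of a Levi subgroup of an adjoint group is connected, and that of $L_1$ fixes the triple. Hence $\sigma\in R$, and clearly $\sigma$ commutes with $R$.

Thus $\sigma\in S$ and $\sigma^2=1$. Consequently $\sigma$ fixes a point $y$ of the line $S\cdot o$. We claim that
\begin{equation}\label{claim}
\la w,h\ra=0\quad\text{for all } w\in N_x^*,\ x\in\gamma,\ \text{ with }[e,[e,w]]=0 .
\end{equation}
Choose $g\in S$ with $gx=y$, and put $w'=\frac12(1+\Ad_\sigma)\Ad_gw$. Then $w'\in\fp_y^+$, so $w'$ is nilpotent. Since $S$ fixes $e$, we have $[e,[e,w']]=0$. Since $w\in\fs^\perp$ and $S$ fixes $h$ modulo $\fs$, we also have $\la w',h\ra=\la w,h\ra$.

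All $h$-weights of $\ker(\ad e)^2$ are $\ge-1$, and the $\sigma$-invariant element $w'$ has only even weights. So $w'$ lies in the parabolic subalgebra of nonnegative weights. Its weight zero component $w'_0$ is then nilpotent and commutes with $h$. Hence $\la w',h\ra=\la w'_0,h\ra=0$, which proves \eqref{claim}.

Finally, $e^2\cdot\nu(f)=-2\nu(e)=0$. By \eqref{hf} and Lemma \ref{L2} for the set $\{e^2\}$, the element $h$ is a sum of elements $w$ as in \eqref{claim}. Thus $\la h,h\ra=0$, a contradiction.

\smallskip\noindent
{\bf Case 2: $e\notin\fk$.} A vector field on a line that commutes with a nonzero field is proportional to it. So $\fs=\C e\oplus\fk$, and we may take $X=e$. The group $S$ acts on $S\cdot o$ through a unipotent group, so $\fa\subset\fk$. Take $\A=\fk$. Then $\fc$ contains $\fz$ and $e$. Choose $\fr\supset\fz$ and a Cartan subalgebra $\ft\supset\fz$ of $\fr$.

We first show that $\dim\ft\le\dim\fz+1$. A generic element $\mu'\in\fc$ commutes with $\fk$ and with a conjugate of $\ft$ under the group of $\fc$. As $\mu\in\fc$, semicontinuity gives
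\[
\dim(\fk+\ft)\le\dim\fg_{\mu'}\le\dim\fg_\mu=\dim\fk+1+\dim\fz-\dim\fa .
\]
So it suffices to check that $\fk\cap\ft\subset\fa$. An element of $\fk\cap\ft$ is semisimple and central in $\fs$, so its component $Z\in\fl'_e$ is semisimple and central in $\fl'_e$. The nilpotent operator $\ad e$ preserves $[Z,\fl']$ and has no kernel there. Hence $[Z,\fl']=0$ and $Z=0$, as required.

The centralizer of $\fz$ in $\fr$ therefore has semisimple rank at most one. It contains the nilpotent element $\bar e$, so $\bar e$ is zero or a root vector. By Lemma \ref{L4}(b) there is $W\in\fb$ with $[W,\bar e]=\bar e$. By Lemma \ref{L5}, $W$ commutes with $\bar\mu=\mu_s+\bar e$, and hence with its nilpotent part. Thus $\bar e=0$.

Let $\fm$ be the Lie algebra generated by $e$ and $\fn$. It lies in $[\fb,\fb]+\fu$, so it is nilpotent. By \eqref{hf} we have $\nu(h)\in V^\fk$, and Lemma \ref{L2} gives
\[
e\in\sum\nolimits_t\Ad_{\exp te}\fn\subset\fn+[\fm,\fm].
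\]
Hence $\fm=\fn+[\fm,\fm]$, which for a subalgebra $\fn$ of a nilpotent algebra implies $\fm=\fn$. So $e\in\fp$. This is impossible, because $e$ generates $\gamma$.
\end{proof}

\begin{lemma}\label{L7}
The algebra $\fg$ is transitive on $\F$. For every curve, $\mu$ is semisimple and
\[
\fs=\fg_\mu=\fsl_2\oplus\fk
\]
is a direct sum of ideals, the first of which is a root subalgebra of $\fg$.
\end{lemma}

\begin{proof}
For generic $\gamma$, Lemmas \ref{L3} and \ref{L6} give $\fs=\fa\oplus\fl'$. The nilpotent element $X$ lies in $\fl'$, so a simple ideal of $\fl'$ maps isomorphically onto $\fs/\fk\simeq\fsl_2$. Thus $\gamma$ is generated by a root vector of $\fg$.

By Lemma \ref{L4}(a), the jets of generic curves lie in finitely many $G_\C$-orbits. The dimension of an open set of such jets in $\E$ is at most the largest complex dimension of the orbits it meets. At a point of such a largest orbit, $\fg$ spans the tangent space of $\E$. So $V=\nu(\fg)$ on a dense set of generic curves, and there $\fs=\fg_\mu$ by \eqref{mom}.

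It follows that the invariant polynomials of $\mu$ are constant on $\F$. Hence this dense set, and by continuity all of $\F$, is mapped into one closed semisimple orbit, of complex dimension $\dim\F$. By equivariance, $\dim\nu(\fg)\ge\dim\F$ at every point.
\end{proof}

\subsection{The classification}\label{S26}

Choose a basis $X,H,Y$ of the ideal $\fsl_2\subset\fs$ with
\[
H,Y\in\fp,\qquad [H,X]=-2X,\qquad [H,Y]=2Y,\qquad [Y,X]=H .
\]
The basis can be taken real, since the real ideal contains a nonzero nilpotent element. Let $\ft_0$ be a Cartan subalgebra of $\fk$. Then $\ft=\C H\oplus\ft_0\subset\fp$ is a Cartan subalgebra of $\fg$. Let $\alpha$ be the root of $Y$, so that $\ft_0=\ker\alpha$. Let $E\in\ft$ be a grading element for $\fp$, and put $\delta=\alpha(E)>0$.

By \eqref{det}, the $\ft_0$-modules $N=\fg/(\fp+\C X)$ and $N^*$ are isomorphic. The nonzero weight spaces of $\ft_0$ in $\fg$ correspond to the $\alpha$-strings of roots other than $\pm\alpha$. Therefore
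\begin{equation}\label{bal}
\text{each $\alpha$-string has as many roots with $\beta(E)>0$ as with $\beta(E)<0$.}
\end{equation}

In particular, $\beta(E)=0$ for strings of length one. So the centralizer of $\fsl_2$ lies in $\fp$. As it commutes with $X$, it vanishes on $\gamma$, and hence equals $\fk$. Since $\fp$ contains no ideal, it follows that the complex algebra $\fg$ is simple. Also $\mu\ne0$, because $n\ge2$, and $\mu$ is central in $\fk$. The centralizers of root subalgebras are read off from the root systems:
\[
\begin{array}{||l|ccccccccc||}
\hline
\fg& A_r&B_r&C_r&D_r&G_2&F_4&E_6&E_7&E_8\\
& r\ge2&r\ge3&r\ge2&r\ge4&&&&&\\ \hline\hline
\alpha\text{ long}&\mathfrak{gl}_{r-1}&\fsl_2\oplus\fso_{2r-3}&\fsp_{2r-2}&\fsl_2\oplus\fso_{2r-4}&A_1&C_3&A_5&D_6&E_7\\
\alpha\text{ short}&&\fso_{2r-2}&\C\oplus\fsp_{2r-4}&&A_1&A_3&&&\\ \hline
\end{array}
\]
Only two entries have a center, and in both it is a line. The element $E-\frac\delta2H\in\ft_0$ lies on this line, since all roots of $\fk$ vanish on it.

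\emph{Type $A$.} Here $\fg=\fsl_{m+2}$, $m\ge1$, and $\alpha=\varepsilon_0-\varepsilon_{m+1}$. Modulo scalars, $E=\mathrm{diag}(c+\frac\delta2,0,\dots,0,c-\frac\delta2)$. On the string $\varepsilon_0-\varepsilon_1$, $\varepsilon_{m+1}-\varepsilon_1$ it takes the values $c\pm\frac\delta2$. So \eqref{bal} gives $|c|<\frac\delta2$, and $\fp$ is the stabilizer of a line and a hyperplane containing it.

\emph{Type $C$.} Here $\fg=\fsp_{2m+4}$, $m\ge0$, and $\alpha=\varepsilon_1+\varepsilon_2$. We have $E=(\frac\delta2+c,\frac\delta2-c,0,\dots,0)$. On the string $2\varepsilon_1$, $\varepsilon_1-\varepsilon_2$, $-2\varepsilon_2$ it takes the values $2c+\delta$, $2c$, $2c-\delta$. So \eqref{bal} gives $c=0$, and $\fp$ is the stabilizer of an isotropic plane.

The real forms of these two pairs $(\fg,\fp)$ are those in \eqref{list}, see \cite[Ch.~4]{CS}. In both types $\fp$ is the nonnegative part of the grading
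\begin{equation}\label{grad}
\fg=\fg_{-2}\oplus\fg_{-1}\oplus\fg_0\oplus\fg_1\oplus\fg_2
\end{equation}
by the eigenvalues of $H$. For conformal structures this normalization gives $\fg_{\pm1}=0$. Real grading elements with this normalization are conjugate under $\exp\fp_+$, so we may take \eqref{grad} to be the standard grading.

A \emph{chain} is a distinguished curve of type $X\in\fg_{-2}$ such that $[Y,X]=H$ for some $Y\in\fg_2$. In type $A$ this means $X\ne0$. In type $C$ the space $\fg_{-2}$ consists of imaginary quaternions or split quaternions, and the condition means that $X$ is not null. We have proved the following.

\begin{theorem}[\textbf{Classification}]\label{T1}
Let $G$ be a real semisimple Lie group acting locally effectively on a flag manifold $G/P$ of dimension at least two. Suppose that a family of distinguished curves, or more generally of unipotent curves, is invariantly variational on an open set $\U$ of jets, with a Lagrangian of any order.

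Then $(\fg,\fp)$ is one of the pairs \eqref{list}, and the jets of the family lying in $\U$ form an open set of jets of chains.
\end{theorem}

\begin{remark}
A distinguished curve with its parameter $t$ has a unipotent graph in $\R P^1\times G/P$. Applying the theorem to $\fsl(2,\R)\oplus\fg$ shows that projectively parametrized distinguished curves are never variational in a way invariant under both $G$ and the projective changes of parameter.
\end{remark}

\section{Computations for classical geometries}\label{S3}

All Lie algebras are real again. We first show that every case allowed by Theorem \ref{T1} occurs, also in the presence of curvature.

\subsection{A Lagrangian for chains}

Let $(\mathcal G\to M,\omega)$ be a regular normal geometry of a type from \eqref{list}, with curvature $\kappa$. We assume that it is torsion-free, that is, $\kappa$ has values in $\fp$. This is automatic if $n=3$, and in type $C$ also if $n\ge11$. In the other cases it is the usual integrability condition \cite[Ch.~4]{CS}.

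Fix $X,H,Y$ as in the definition of chains. Over $\C$, triples with the same $H$ are conjugate, so the description in \S\ref{S26} applies. Let $\fk$ be the centralizer of the triple, let $\lambda$ span the center of $\fk$, and put $\fs=\fsl_2\oplus\fk$. Up to a complex factor, $\lambda=\mathrm{diag}(m,-2,\dots,-2,m)$ in type $A$ and $\lambda=(1,-1,0,\dots,0)$ in type $C$. In both cases $\fs=\fg_\lambda$. With $\fw=\fs^\perp\cap\fp_+$ we have
\begin{equation}\label{split}
\fp_+=\R Y\oplus\fw,\qquad \fw=(\fp+\R X)^\perp,\qquad\fg_0=(\fg_0\cap\fs)\oplus[X,\fg_2\cap\fw],
\end{equation}
and $\ad\lambda$ is an automorphism of $\fw$.

Since $[\fp,X]+\fp=\fg$, the directions of the chains of type $X$ form an open subset of $J^1(M,1)$. We call a curve \emph{admissible} if its directions lie in this subset. A lift $\tilde\gamma$ of such a curve to $\mathcal G$ is \emph{adapted} if
\[
\omega(\tilde\gamma')\in\fs\oplus\fw .
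\]
We denote the $\fw$-component by $w$.

The Lagrangian will come from the 1-form $\vartheta=\la\lambda,\omega\ra$. The use of such forms goes back to the orbit method of Souriau \cite{So} and to K\"unzle's treatment of spinning particles \cite{Ku}. What matters here is that the lift is determined by the curve, so that no auxiliary variables remain.

\begin{theorem}[\textbf{Variationality of chains}]\label{T2}
On a torsion-free geometry of a type from \eqref{list}, adapted lifts can locally be chosen as smooth functions of the 2-jet of an admissible curve. For any such choice, the Lagrangian $L\,dt=\vartheta(\tilde\gamma')\,dt$ has the first variation
\begin{equation}\label{var}
\delta\int L\,dt=\int\bigl\la[\lambda,w],\omega(\delta\tilde\gamma)\bigr\ra\,dt .
\end{equation}
Up to sign, its Euler--Lagrange form does not depend on the choice of lifts. Its extremals are exactly the chains of type $X$, and all its Jacobi fields are tangent to the family of chains.
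\end{theorem}

\begin{proof}
\emph{Curvature.} The subspace $\mathfrak i=[\fk,\fk]\oplus\fp_+$ is $P$-invariant, because $[\fk,\fk]$ is the semisimple part of the annihilator of $\fg_{-2}$ in $\fg_0$. By Kostant's theorem, the torsion-free components of the harmonic curvature have values in $[\fk,\fk]$ if $n>3$, and in $\fp_+$ if $n=3$ \cite[Ch.~4]{CS}. In a torsion-free normal geometry, if the harmonic curvature takes values in a $P$-submodule of $\ker\p^*$, then so does $\kappa$ \cite[\S3.2]{Ca}. Thus $\kappa$ has values in $\mathfrak i\subset\lambda^\perp$, and
\begin{equation}\label{dth}
d\vartheta(\xi,\eta)=-\la\lambda,[\omega(\xi),\omega(\eta)]\ra=\la[\lambda,\omega(\eta)],\omega(\xi)\ra .
\end{equation}

\emph{Adapted lifts.} The map $\mathcal G\to J^1(M,1)$ given by the direction of $\omega^{-1}(X)$ is a submersion. A local section gives lifts with $\omega(\tilde\gamma')\in aX+\fp$, $a\ne0$. Multiplying by $\exp Z(t)$ with $Z\in\fg_2\cap\fw$ changes $\omega(\tilde\gamma')$ by $a[X,Z]$ modulo $\fp_+$. By \eqref{split}, a unique $Z$ makes the lift adapted, and it depends on the 2-jet.

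Two adapted lifts differ by $b=g_0\exp(Z_1)\exp(Z_2)$ with $g_0\in G_0$ and $Z_j\in\fg_j$. Comparing the components of degrees $-2,-1,0$ in turn shows that $g_0$ preserves $\R X$, that $Z_1=0$, and that $Z_2\in\R Y$. Hence $b^{-1}b'\in\fs$, the map $\Ad_b$ preserves $\fs$ and $\fw$, and $\Ad_b\lambda=\pm\lambda$. So $w$ changes to $\Ad_b^{-1}w$, and $[\lambda,w]\,dt$ is, up to sign, a well-defined section of $N^*\otimes T^*\gamma$.

\emph{Extremals.} A compactly supported variation of $\gamma$ lifts to a compactly supported variation of $\tilde\gamma$. The first variation is $\int d\vartheta(\delta\tilde\gamma,\tilde\gamma')\,dt$, which is \eqref{var} by \eqref{dth}. Thus the Euler--Lagrange form is $[\lambda,w]\,dt$, and it vanishes exactly when $w=0$.

The equation $w=0$ says that $\tilde\gamma$ lies in a leaf of the foliation $\ker d\vartheta=\omega^{-1}(\fs)$. Since $\fs=\R X\oplus(\fs\cap\fp)$, a leaf projects locally onto the projection of a flow line of $\omega^{-1}(X)$, which is a chain. Conversely, such a flow line is an adapted lift with $w=0$. Thus chains are locally parametrized by the leaves. Their jets form a submanifold, because the leaf is a smooth function of the 2-jet.

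Finally, along a Jacobi field the first variation of $w$ vanishes. So $dF(\delta\tilde\gamma)$ is constant for every first integral $F$ of the foliation. Hence, modulo $\omega^{-1}(\fs)$, the field $\delta\tilde\gamma$ comes from a variation through leaves, and the Jacobi field is tangent to the family of chains.
\end{proof}

In particular, on the flat models the chains satisfy Definition \ref{D1}, so the list in Theorem \ref{T1} is exact.

To compute $L$ one does not need the full adaptation. Take any lift with $\omega(\tilde\gamma')\equiv aX+v+\omega_0$ modulo $\fp_+$, where $v\in\fg_{-1}$ and $\omega_0\in\fg_0$. Multiplying it by $\exp(-[Y,v]/a)$ removes $v$, and the subsequent correction from $\fg_2$ does not affect $\vartheta$. This gives
\begin{equation}\label{Lag}
L=\frac1{2a}\bigl\la\lambda,[[Y,v],v]\bigr\ra+\la\lambda,\omega_0\ra .
\end{equation}
In type $A$ this is a Kropina metric, as in \cite{CMMM,MFMZ}. In the conformal case only the second term is present. It measures the rotation of a normal frame, and we recover the total torsion of \cite{Mar,KMS}.

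\subsubsection{Chains in the quaternionic Heisenberg group}

The flat quaternionic contact sphere consists of the null lines of the Hermitian form $(z,\zeta)=\bar z_0\zeta_\infty+\sum\bar z_j\zeta_j+\bar z_\infty\zeta_0$ on $\HH^{m+2}$. In the chart $z=(1,x,y-\frac12|x|^2)$, with $x\in\HH^m$ and $y\in\mathrm{Im}\,\HH$, a curve is admissible if
\[
\xi=(z,z')=y'+\mathrm{Im}(\bar x\cdot x')\ne0 .
\]
Choose a unit quaternion $q(t)$ with $q\,i\,\bar q=\xi/|\xi|$. An adapted frame has first vector $\zeta=zq$ and last vector $\zeta^*$, where $(\zeta,\zeta^*)=1$ and $\zeta'=\zeta c+\zeta^*i|\xi|$ for some $c\in\HH$. Here $\lambda=\mathrm{diag}(i,0,\dots,0,i)$, so $\vartheta$ is proportional to the $i$-component of $c$. Up to a constant factor,
\[
L=\frac{(\zeta',\zeta')}{|\xi|}=\frac{|x'|^2}{|\xi|}-2\,\mathrm{Re}(i\,\bar q\,q') .
\]
The second term is, up to sign, a potential for the area form of the sphere in which $\xi/|\xi|$ moves. Varying $y$ and $x$ gives the equations of chains:
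\[
p'=0,\qquad\Bigl(\frac{x'}{|\xi|}\Bigr)'+x'p=0,\qquad\text{where }\ p=\frac{\xi\times\xi'-|x'|^2\xi}{|\xi|^3}.
\]
For $m=0$ the vector $p$ is the curvature times the binormal of the curve $y(t)$ in $\R^3$, and we obtain circles and lines.

\subsubsection{Singular extremals}

Where $G$ acts locally freely on jets of curves in $G/P$, the adapted lifts can locally be chosen equivariantly. Then $L\,dt$ is an invariant Lagrangian in the sense of \cite{KO}. On the other hand, the infinite jet of a chain has the nonzero isotropy algebra $\fs\cap\fp$. So each row of \eqref{list} gives an invariant variational problem all of whose extremals are singular. The last row is the example found in \cite{KSS}.

\subsection{Third order equations without invariance}

Let $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ have simple complexification and grading element $E$. We say that the geometry is of \emph{tube type} if $[Y,X]=2E$ for some $X\in\fg_{-1}$ and $Y\in\fg_1$. This covers conformal structures, almost Grassmannian structures of type $(p,p)$, almost Lagrangian structures, almost spinorial structures of even rank, and $E_7$-structures.

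In this case $J=\fg_{-1}$ is a central simple Jordan algebra with unit $X$, see \cite{FK,Lo}. We write $Q_vZ=\frac12[v,[v,Z]]$ for $v\in\fg_{\mp1}$ and $Z\in\fg_{\pm1}$. The inverse $v^{-1}\in\fg_1$ of $v\in J$ is determined by $Q_vv^{-1}=v$.

Choose a Weyl structure, with connection $\nabla$ and Rho tensor $\mathsf P$. Multiplying the corresponding lift of a curve by $\exp Z(t)$, $Z\in\fg_1$, one finds that distinguished curves with velocity $v$ are described by
\[
\nabla_vv=2Q_vZ,\qquad\nabla_vZ=-Q_Zv-\mathsf P(v).
\]
For curves of type $X$ the velocity is invertible, and $Z$ can be eliminated:
\begin{equation}\label{geo}
\nabla_v\nabla_vv=\tfrac32\,Q_{\nabla_vv}\,v^{-1}-2Q_v\mathsf P(v).
\end{equation}
Modulo $v$, this equation is invariant under reparametrization. With $v=(1,u_1)$ it becomes a system $u_3=F(x,u,u_1,u_2)$. Here $F$ is a polynomial of degree at most two in $u_2$, whose quadratic part is given by
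\begin{equation}\label{F2}
(0,F^{(2)})\equiv\tfrac32\,Q_{(0,u_2)}\,v^{-1}\pmod v .
\end{equation}

\begin{theorem}\label{T3}
Consider any geometry of tube type of dimension $n\ge4$, flat or curved. Near any jet of a distinguished curve of type $X$, every Euler--Lagrange form of order at most three that vanishes on these curves is zero. In particular, the system $u_3=F$ has no variational multiplier.
\end{theorem}

\begin{proof}
Put $a_{ij}=\p\Delta_i/\p u^j_3$. Self-adjointness of the linearization of $\Delta$ gives
\begin{equation}\label{helm}
a_{ij}=-a_{ji},\qquad\frac{\p\Delta_i}{\p u_2^j}-\frac{\p\Delta_j}{\p u_2^i}=3D_xa_{ij}.
\end{equation}
The tensor $\p a_{ij}/\p u_3^k$ is skew in $i,j$ and symmetric in $j,k$, so it vanishes. Hence $\Delta_i=a_{ij}(u_3^j-F^j)$.

For $T_{ijk}=\p a_{ij}/\p u_2^k$, the coefficient of $u_3^k$ in \eqref{helm} gives $3T_{ijk}+T_{jki}+T_{kij}=0$. Summing cyclically shows that the cyclic sum of $T$ vanishes, and then $T=0$. So $a$ depends only on the 1-jet. The coefficient of $u_2^k$ in \eqref{helm} now gives
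\[
\frac{\p a_{ij}}{\p u_1^k}=\Gamma^l_{ki}a_{lj}+\Gamma^l_{kj}a_{il},\qquad
\Gamma^l_{jk}=-\frac13\frac{\p^2F^l}{\p u_2^j\,\p u_2^k}.
\]
Thus, at a fixed point of $M$, the matrix $a$ is a parallel 2-form for the connection $\Gamma$ on an open subset of the projectivization of $J$.

By \eqref{F2}, the geodesic equation of $\Gamma$ is $v''\equiv Q_{v'}v^{-1}$ modulo $v$, and it is unchanged when $v$ is multiplied by a function. The equation $v''=Q_{v'}v^{-1}$ defines the canonical connection of the symmetric space of invertible elements of $J$. This space is locally the product of the scalars and a level set of the norm, and $\Gamma$ is the connection of the second factor.

We may take the given direction to be the unit. The tangent space is then the traceless part $J_0$, and the curvature is $R(b,c)=-[L_b,L_c]$, where $L_b$ is the Jordan multiplication. These operators span the derivation algebra of $J$ \cite{FK}, which must therefore annihilate $a$.

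Over $\C$, the module $J_0$ is one of the following: the vector representation of $\fso_{n-1}$, the traceless symmetric square for $\fso_r$, the adjoint representation of $\fsl_r$, the traceless exterior square for $\fsp_{2r}$ (here $r\ge3$), or the 26-dimensional representation of $F_4$. For $n\ge4$ each of them is irreducible and orthogonal, so it has no invariant skew form. Hence $a=0$.
\end{proof}

For conformal structures this is the unparametrized case of Kruglikov's theorem \cite{K}. The argument above reduces that case to the absence of parallel 2-forms on the round sphere $\mathbb S^{n-1}$, $n\ge4$.

\section{Outlook: other curves and other Lagrangians}

Theorems \ref{T1} and \ref{T2} settle the invariant inverse problem for all distinguished curves on the homogeneous models. They also determine the types of parabolic geometry whose torsion-free members carry a natural variational principle for such curves.

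Neither invariance nor unipotence can be dropped from Theorem \ref{T1}. Projective lines are the extremals of a length functional that is not projectively invariant. The extremals of M\"obius arclength are the curves of constant M\"obius curvature \cite{KSS}, which are homogeneous but not unipotent.

We have treated non-invariant Lagrangians only in the setting of Theorem \ref{T3}, and we have not determined which individual geometries with torsion have variational chains. Lemma \ref{L2} holds for all homogeneous curves, so it may also help to decide which families of loxodromes in $G/P$ are invariantly variational.

\end{document}
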